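\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{A short construction of Liouville Quantum Gravity\\ on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of David, Kupiainen, Rhodes and Vargas that the regularized
Liouville correlation functions on the sphere converge, and that their limit is nontrivial exactly
under the Seiberg bounds. The KPZ scaling laws follow. The proof rests on one elementary estimate
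for the mass of a disc. From the theory of Gaussian multiplicative chaos it uses only the
existence of the chaos.
\end{abstract}

{\footnotesize
\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, Seiberg bounds, Gaussian
multiplicative chaos, negative moments, KPZ scaling laws.

\noindent{\bf MSC subject classifications:} 81T40, 60G15, 60G57.
}

\section{Introduction}

Liouville Quantum Field Theory, also called Liouville Quantum Gravity (LQG), goes back to
Polyakov's work on the bosonic string \cite{Pol}. On the sphere, with round metric $\hat g$,
curvature $R_{\hat g}$ and volume form $\lambda_{\hat g}$, it is governed by the action
\[
S(X,\hat g)=\frac1{4\pi}\int\big(|\partial^{\hat g}X|^2+QR_{\hat g}X+4\pi\mu e^{\gamma X}\big)\,
d\lambda_{\hat g},\qquad Q=\frac2\gamma+\frac\gamma2,
\]
where $\gamma\in\,]0,2[$ and $\mu>0$. Its correlation functions are the formal integrals
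$\int\prod_ie^{\alpha_iX(z_i)}e^{-S(X,\hat g)}DX$. David, Kupiainen, Rhodes and Vargas
\cite{DKRV} gave them a meaning by regularizing the field at a scale $\epsilon$. Their main
theorem says that there is a finite positive limit as $\epsilon\to0$ precisely when the
{\it Seiberg bounds} \cite{Sei} hold:
\begin{equation}\label{seiberg}
\sum_i\alpha_i>2Q\qquad\text{and}\qquad\alpha_i<Q\ \text{ for every }i.
\end{equation}

The regularized correlation function is an explicit multiple of $\E[Z_\epsilon^{-s}]$. Here
$s=(\sum_i\alpha_i-2Q)/\gamma$, and $Z_\epsilon$ is the integral, against a regularized Gaussian
multiplicative chaos \cite{Kah}, of a weight that behaves like $|x-z_i|^{-\gamma\alpha_i}$ near
$z_i$. Three things then have to be proved. The negative moments of $Z_\epsilon$ must stay bounded,
a singularity with $\alpha_i<Q$ must be harmless, and a singularity with $\alpha_i\geq Q$ must
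drive $Z_\epsilon$ to infinity. In \cite{DKRV} this is done with the moment and multifractal
estimates for the chaos, a second regularization by white noise, Kahane's convexity inequality and
a tail bound for the minimum of a Gaussian field. Later accounts treat the singularities with
fractional moments, or by splitting the field into a radial Brownian motion and a lateral noise
with its own chaos; see \cite{DMS,DKRV2,RV,CW} and the book \cite{BP}. The negative moments remain
a separate theorem. They have been obtained by recursive inequalities
\cite{Mol,RoV,DS,Aru}, by a change of measure \cite{GHSS}, and recently by Liu and Xie \cite{LX}
from Ehrhard's inequality.

The purpose of this paper is to prove the theorem without any of these tools. We quote only the
convergence of the chaos (Theorem \ref{th:gmc}), which is already needed to write down the limit.
The three points above all follow from Proposition \ref{prop:disc}: the mass of $B(z,r)$ is
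$r^{\gamma Q}e^{\gamma X_r(z)}$ times a factor whose mean and negative moments are bounded,
uniformly in $\epsilon\leq r$. To bound the negative moments, we place inside the disc infinitely
many disjoint discs with radii of order $j^{-2}$, and we keep the first one whose Dirichlet field
carries a fair amount of mass. Its index has an exponential tail, while by Jensen's inequality the
use of the $j$-th disc costs only a power of $j$. Applied to the discs $B(z_i,e^{-k})$, the
proposition then compares the mass near $z_i$, from both sides, with the exponential of a random
walk of drift $\alpha_i-Q$. This settles the two cases $\alpha_i<Q$ and $\alpha_i\geq Q$ together.

Several ingredients come from earlier work. The reduction to $\E[Z_\epsilon^{-s}]$, and the idea
that the maximum of the circle averages causes the blow-up at $\alpha_i=Q$, are from \cite{DKRV}.
The factorization of the mass of a disc is due to Duplantier and Sheffield \cite{DS}, and is used
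near a logarithmic singularity in, for instance, \cite[Appendix A]{GHS}. The closest relative of
our Proposition \ref{prop:disc} is \cite[Lemma 4.5]{DS}, which also uses Dirichlet fields in
disjoint discs. That proof works with two discs, controls the infimum of the harmonic part, and
iterates. Stopping at the first good disc removes the iteration, Jensen's inequality removes the
infimum, and the resulting bound holds directly for the regularized mass. We have not found this
argument in the literature.

We obtain Theorems 3.2 and 3.4 of \cite{DKRV} in full, as Theorems \ref{th:main} and \ref{th:kpz}
below. Conformal covariance and the Weyl anomaly are derived in \cite{DKRV} once these results are
available, and we do not revisit them.

\section{Background}

We identify the sphere with $\C\cup\{\infty\}$, so that $d\lambda_{\hat g}=\hat g(x)\,dx$ with
$\hat g(x)=4(1+|x|^2)^{-2}$. Discs are open and $\D=B(0,1)$. For a function or field $f$, we write
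$f_\epsilon(x)$ for its average on the circle $\partial B(x,\epsilon)$. Circle average fields are
taken in their continuous versions. Throughout, $\epsilon\in\,]0,1]$ and constants never depend on
$\epsilon$. Note that $\gamma Q=2+\gamma^2/2$.

\subsection{Gaussian free fields}

Let $X$ be the Gaussian Free Field (GFF) with vanishing $\lambda_{\hat g}$-mean. It is a centered
Gaussian element of the Sobolev space $H^{-1}$ of the sphere, with covariance
\[
G(x,y)=\ln\frac1{|x-y|}+u(x)+u(y),\qquad u=-\tfrac14\ln\hat g+\tfrac\kappa2,\qquad
\kappa=\ln2-\tfrac12 .
\]
Since the circle average of $\ln|\cdot|$ is $\ln(|\cdot|\vee\epsilon)$, we have
\[
G_\epsilon(x,y):=\E[X_\epsilon(x)X_\epsilon(y)]
=\int_0^{2\pi}\ln\frac1{|x-y+\epsilon e^{i\theta}|\vee\epsilon}\,\frac{d\theta}{2\pi}
+u_\epsilon(x)+u_\epsilon(y).
\]
The integral equals $-\ln|x-y|$ if $|x-y|\geq2\epsilon$, and lies between $-\ln(3\epsilon)$ and
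$-\ln\epsilon$ otherwise. The function $u$ is Lipschitz and $u-\ln^+|\cdot|$ is bounded. Hence, for
fixed $z$ and uniformly in $x\in\C$,
\begin{align}
G_\epsilon(x,x)&=\ln\tfrac1\epsilon-\tfrac12\ln\hat g(x)+\kappa+O(\epsilon),\label{G1}\\
G_\epsilon(z,x)&=G(z,x)+O(\epsilon)\qquad\text{if }|x-z|\geq2\epsilon,\label{G2}\\
G_\epsilon(z,x)&=\ln^+\tfrac1{|x-z|\vee\epsilon}+O(1).\label{G3}
\end{align}
We recall two classical properties of the field (see \cite{She,BP}).

\medskip\noindent{\bf Scale invariance.} For any $z\in\C$ and $r>0$, the field
$h(x)=X(z+rx)-X_r(z)$ has covariance
\begin{equation}\label{covh}
\E[h(x)h(y)]=\ln\frac1{|x-y|}+\ln^+|x|+\ln^+|y|,
\end{equation}
because the terms $u$ cancel. Its law thus depends neither on $z$ nor on $r$. We read off from
\eqref{covh} that
\begin{equation}\label{varh}
\Var h_\epsilon(x)\leq\ln(4/\epsilon)\qquad(x\in\D),
\end{equation}
and that $(X_{e^{-k}}(z))_{k\geq0}$ is a random walk with independent standard Gaussian steps.

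\medskip\noindent{\bf Markov property.} Let $B=B(b,r)\subset\D$. Its Green function is
$G_B(x,y)=\ln\frac{|r^2-(x-b)\overline{(y-b)}|}{r|x-y|}$ on $B\times B$, extended by zero. Let $D^B$
be $h$ minus the harmonic extension of $h|_{\partial B}$ inside $B$, and $0$ outside. If $\omega_x$
is the harmonic measure on $\partial B$ seen from $x\in B$, then \eqref{covh} gives, in the sense of
distributions,
\[
\E[D^B(x)h(y)]=\ln\frac1{|x-y|}-\int\ln\frac1{|w-y|}\,\omega_x(dw)=G_B(x,y)\qquad(y\in\C).
\]
This vanishes for $y\notin B$. Therefore $D^B$ has covariance $G_B$, it is independent of $h-D^B$,
and the fields attached to disjoint discs are independent. Moreover
\begin{equation}\label{varP}
\Var\,(h-D^B)_\epsilon(x)\leq\ln(8/r)\qquad\text{for all }x\in B(b,r/2),\ \epsilon\in\,]0,1].
\end{equation}
Indeed, for $\epsilon\leq r/2$ we have
$\Var D^B_\epsilon(x)=\ln\frac{r^2-|x-b|^2}{r\epsilon}\geq\ln\frac r{2\epsilon}$. For
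$\epsilon>r/2$ the same lower bound is trivial. Subtracting it from \eqref{varh} gives \eqref{varP}.

\subsection{Gaussian multiplicative chaos}

The following is the only result on the chaos that we quote. It is \cite[Theorem 1.1]{Ber} for
circle averages and the Lebesgue measure; see also \cite{Kah,DS,Sha}.

\begin{theorem}{\bf (Existence of the chaos)}\label{th:gmc}
Let $\gamma\in\,]0,2[$ and let $U\subset\C$ be a bounded domain. Let $\phi$ be a centered Gaussian
field whose covariance is $\ln\frac1{|x-y|}$ plus a continuous function on $\bar U\times\bar U$.
There is a random measure $M$ on $U$ such that, for every Borel set $A$ with $\bar A\subset U$,
\[
\int_Ae^{\gamma\phi_\epsilon(x)-\frac{\gamma^2}2\Var\phi_\epsilon(x)}\,dx\longrightarrow M(A)
\qquad\text{in }L^1(\P)\text{ as }\epsilon\to0 .
\]
\end{theorem}

The integrand has mean $1$. So, by uniform approximation with simple functions, we may insert
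deterministic weights that converge uniformly on $A$ to a bounded function $f$, and the limit
becomes $\int_Af\,dM$. Now set
\[
M_{\gamma,\epsilon}(dx)=\epsilon^{\frac{\gamma^2}2}e^{\gamma(X_\epsilon+\frac Q2\ln\hat g)(x)}\,dx
=e^{\frac{\gamma^2}2\kappa+O(\epsilon)}\,
e^{\gamma X_\epsilon(x)-\frac{\gamma^2}2\Var X_\epsilon(x)}\,\lambda_{\hat g}(dx),
\]
where the second form comes from \eqref{G1}. Then $\E M_{\gamma,\epsilon}\leq C\lambda_{\hat g}$.
By Theorem \ref{th:gmc} on large discs, there is a random measure $M_\gamma$ on $\C$, with
$\E M_\gamma\leq C\lambda_{\hat g}$, such that
\begin{equation}\label{convM}
\int_Af^{(\epsilon)}\,dM_{\gamma,\epsilon}\longrightarrow\int_Af\,dM_\gamma\qquad\text{in }L^1(\P)
\end{equation}
whenever $A$ is a bounded Borel set, $f$ is bounded on $A$ and $f^{(\epsilon)}\to f$ uniformly
on $A$.

\subsection{The mass of a disc}

For $z\in\C$ and $0<\epsilon\leq r\leq1$, define $Y_\epsilon(z,r)$ by
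\begin{equation}\label{defY}
\int_{B(z,r)}\epsilon^{\frac{\gamma^2}2}e^{\gamma X_\epsilon(x)}\,dx
=r^{\gamma Q}\,e^{\gamma X_r(z)}\;Y_\epsilon(z,r).
\end{equation}

\begin{proposition}{\bf (Mass of a disc)}\label{prop:disc}
For every $p>0$, the expectations $\E[Y_\epsilon(z,r)]$ and $\E[Y_\epsilon(z,r)^{-p}]$ are bounded
uniformly in $z\in\C$ and $0<\epsilon\leq r\leq1$.
\end{proposition}

\noindent{\it Proof.} By scale invariance, $Y_\epsilon(z,r)$ has the law of $Y_{\epsilon/r}(0,1)$.
So it is enough to consider
\[
Y=\int_\D\epsilon^{\frac{\gamma^2}2}e^{\gamma h_\epsilon(x)}\,dx,\qquad\epsilon\in\,]0,1].
\]
The bound $\E[Y]\leq4^{\gamma^2/2}\pi$ follows from \eqref{varh}.

For $j\geq1$, let $B_j$ be the disc with diameter $[\frac1{j+1},\frac1j]$. These discs are disjoint,
lie in $\D$, and have radii $r_j=\frac1{2j(j+1)}$. Let $B_j'$ be the concentric disc of radius
$r_j/2$. Write $D^j=D^{B_j}$, $P^j=h-D^j$ and
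\[
N_j=r_j^{-\gamma Q}\int_{B_j'}\epsilon^{\frac{\gamma^2}2}e^{\gamma D^j_\epsilon(x)}\,dx .
\]
The $N_j$ are independent. We claim that there is $a\in\,]0,1[$, depending only on $\gamma$, with
\begin{equation}\label{good}
\P(N_j\geq a)\geq a\qquad\text{for all }j\text{ and }\epsilon .
\end{equation}
By scaling, $N_j$ has the law of $N(\epsilon/r_j)$, where
$N(\delta)=\int_{B(0,1/2)}\delta^{\gamma^2/2}e^{\gamma D^\D_\delta(x)}dx$. For $\delta\leq1/2$, the
variance of $D^\D_\delta(x)$ in this integral is $\ln\frac{1-|x|^2}\delta$. Theorem \ref{th:gmc}
with $U=B(0,3/4)$ thus shows that $N(\delta)$ converges in $L^1$, as $\delta\to0$, to a variable of
positive mean. This gives a suitable $a$ for all $\delta$ below some $\delta_0>0$. For
$\delta\geq\delta_0$, Jensen's inequality gives
$N(\delta)\geq\frac\pi4\delta_0^{\gamma^2/2}e^{\gamma\xi}$, where $\xi$ is the average of
$D^\D_\delta$ over $B(0,1/2)$. As $\xi$ is a centered Gaussian, $\P(\xi\geq0)\geq1/2$. Decreasing
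$a$ if necessary, we get \eqref{good}.

Let $J$ be the first index $j$ with $N_j\geq a$. It is almost surely finite and
$\P(J=j)\leq(1-a)^{j-1}$. Let $\nu_j$ be the probability measure on $B_j'$ with density proportional
to $e^{\gamma D^j_\epsilon}$. Restricting the integral $Y$ to $B_j'$, we get
$Y\geq r_j^{\gamma Q}N_j\int e^{\gamma P^j_\epsilon}d\nu_j$. Since $P^j$ is independent of $\nu_j$,
Jensen's inequality and \eqref{varP} give
\[
\E\Big[\big(r_j^{\gamma Q}N_j/Y\big)^{2p}\Big]\leq\E\int e^{-2p\gamma P^j_\epsilon}\,d\nu_j
\leq(8/r_j)^{2p^2\gamma^2}.
\]
On $\{J=j\}$ we have $N_j\geq a$. Hence, by the Cauchy--Schwarz inequality,
\[
\E[Y^{-p}]\leq\sum_{j\geq1}(ar_j^{\gamma Q})^{-p}\,
\E\Big[\big(r_j^{\gamma Q}N_j/Y\big)^p\mathbf 1_{\{J=j\}}\Big]
\leq\sum_{j\geq1}(ar_j^{\gamma Q})^{-p}\,(8/r_j)^{p^2\gamma^2}\,(1-a)^{\frac{j-1}2}.
\]
The last series does not involve $\epsilon$, and it converges because $1/r_j$ is a polynomial
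in $j$.\qed

\section{Liouville Quantum Gravity on the sphere}

Fix finitely many distinct points $z_i\in\C$ and real weights $\alpha_i$, and set
$s=(\sum_i\alpha_i-2Q)/\gamma$. Following \cite{DKRV}, the field in the functional integral is
$c+X$, where $c$ is distributed according to the Lebesgue measure. The curvature term of the action
then equals $2Qc$. For a bounded continuous functional $F$ on $H^{-1}$, the regularized correlation
function is
\begin{equation}\label{defPi}
\Pi_\epsilon(F)=\int_\R e^{-2Qc}\,\E\Big[F\big(c+X+\tfrac Q2\ln\hat g\big)
\prod_i\epsilon^{\frac{\alpha_i^2}2}e^{\alpha_i(c+X_\epsilon+\frac Q2\ln\hat g)(z_i)}\,
e^{-\mu e^{\gamma c}M_{\gamma,\epsilon}(\C)}\Big]\,dc .
\end{equation}
It is denoted $\Pi_{\gamma,\mu}^{(z_i\alpha_i)_i}(\hat g,F;\epsilon)$ in \cite{DKRV}.

We apply the Girsanov transform to $V=\sum_i\alpha_iX_\epsilon(z_i)$. Weighting $\P$ by
$e^{V-\Var V/2}$ shifts $X$ by $\tilde H_\epsilon(x)=\E[VX(x)]$, and therefore shifts $X_\epsilon$ by
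$H_\epsilon(x)=\sum_i\alpha_iG_\epsilon(z_i,x)$. Put $H(x)=\sum_i\alpha_iG(z_i,x)$ and
\[
Z_\epsilon(A)=\int_Ae^{\gamma H_\epsilon}\,dM_{\gamma,\epsilon},\qquad
Z_0(A)=\int_Ae^{\gamma H}\,dM_\gamma,
\]
with the abbreviations $Z_\epsilon=Z_\epsilon(\C)$ and $Z_0=Z_0(\C)$. For $\epsilon>0$ the function
$H_\epsilon$ is bounded, so $0<Z_\epsilon<\infty$ almost surely. We obtain
\begin{equation}\label{girs}
\Pi_\epsilon(F)=K_\epsilon\int_\R e^{\gamma sc}\,
\E\Big[F\big(c+X+\tilde H_\epsilon+\tfrac Q2\ln\hat g\big)e^{-\mu e^{\gamma c}Z_\epsilon}\Big]\,dc,
\end{equation}
where $K_\epsilon=e^{\Var V/2}\prod_i\epsilon^{\alpha_i^2/2}\hat g(z_i)^{Q\alpha_i/2}$. By \eqref{G1}
and \eqref{G2}, $K_\epsilon$ converges to
\[
K=\exp\Big(\frac12\sum_{i\neq j}\alpha_i\alpha_jG(z_i,z_j)+\frac\kappa2\sum_i\alpha_i^2\Big)
\prod_i\hat g(z_i)^{\Delta_{\alpha_i}},\qquad
\Delta_\alpha=\frac\alpha2\Big(Q-\frac\alpha2\Big).
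\]

\subsection{Seiberg bounds and KPZ scaling laws}

If $s\leq0$ and $F=1$, the integral \eqref{girs} diverges at $c=-\infty$ for every $\epsilon$. The
first bound in \eqref{seiberg} is therefore necessary, and we assume it from now on.

\begin{theorem}{\bf (Convergence of the partition function)}\label{th:main}
Assume $\sum_i\alpha_i>2Q$. Then $\Pi_\epsilon(1)$ has a finite limit $\Pi(1)$ as $\epsilon\to0$.
This limit is positive if every $\alpha_i<Q$, and it is zero if some $\alpha_i\geq Q$.
\end{theorem}

\noindent{\it Proof.} The substitution $y=e^{\gamma c}Z_\epsilon$ in \eqref{girs} gives
\begin{equation}\label{gammaform}
\Pi_\epsilon(F)=\frac{K_\epsilon}\gamma\int_0^\infty y^{s-1}e^{-\mu y}\,
\E\Big[Z_\epsilon^{-s}F\big(\tfrac1\gamma\ln\tfrac y{Z_\epsilon}+X+\tilde H_\epsilon
+\tfrac Q2\ln\hat g\big)\Big]\,dy .
\end{equation}
In particular $\Pi_\epsilon(1)=K_\epsilon\gamma^{-1}\Gamma(s)\mu^{-s}\,\E[Z_\epsilon^{-s}]$. By the
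first item of the lemma below, $Z_\epsilon^{-s}$ is bounded in $L^2$, hence uniformly integrable. By
the other two items, it converges in probability to $Z_0^{-s}>0$ if every $\alpha_i<Q$, and to $0$
otherwise.\qed

\begin{lemma}\label{lem:Z}\leavevmode
\begin{enumerate}
\item For every $p>0$, $\sup_\epsilon\E[Z_\epsilon^{-p}]<\infty$.
\item If some $\alpha_i\geq Q$, then $Z_\epsilon\to\infty$ in probability.
\item If every $\alpha_i<Q$, then $0<Z_0<\infty$ almost surely and $Z_\epsilon\to Z_0$ in
probability.
\end{enumerate}
\end{lemma}

The same lemma identifies the limit, and its dependence on $\mu$, for every $F$.

\begin{theorem}{\bf (KPZ scaling laws)}\label{th:kpz}
Under the Seiberg bounds \eqref{seiberg},
\[
\Pi(1)=\mu^{\frac{2Q-\sum_i\alpha_i}\gamma}\,K\,\gamma^{-1}\,\Gamma(s)\,\E[Z_0^{-s}].
\]
Moreover, for every bounded continuous $F$ on $H^{-1}$,
\begin{equation}\label{limitF}
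\lim_{\epsilon\to0}\Pi_\epsilon(F)=K\int_\R e^{(\sum_i\alpha_i-2Q)c}\,
\E\Big[F\big(c+X+H+\tfrac Q2\ln\hat g\big)e^{-\mu e^{\gamma c}Z_0}\Big]\,dc .
\end{equation}
\end{theorem}

\noindent{\it Proof.} The first formula was obtained in the previous proof. For the second, note that
\[
\tilde H_\epsilon(x)=\sum_i\alpha_i\Big(\ln\frac1{|x-z_i|\vee\epsilon}+u(x)+u_\epsilon(z_i)\Big)
\]
converges to $H$ in $L^2(\lambda_{\hat g})$, hence in $H^{-1}$. For fixed $y$, the variable inside the
expectation in \eqref{gammaform} thus converges in probability, and it is bounded in $L^2$
uniformly in $y$ and $\epsilon$. By dominated convergence we may pass to the limit in
\eqref{gammaform}. Returning to the variable $c$ gives \eqref{limitF}.\qed

\medskip

\noindent{\it Proof of Lemma \ref{lem:Z}.} By \eqref{G3}, $H_\epsilon$ is bounded uniformly in
$\epsilon$ on any set at positive distance from the $z_i$. If $z$ is at distance at least $2$ from
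all of them, \eqref{defY} gives $Z_\epsilon\geq C^{-1}e^{\gamma X_1(z)}Y_\epsilon(z,1)$. The first
item follows from Proposition \ref{prop:disc} and the Cauchy--Schwarz inequality.

Next we fix one insertion $(z,\alpha)=(z_i,\alpha_i)$, and an integer $m_0\geq1$ such that the closure
of $B(z,e^{-m_0})$ contains no other $z_j$. By \eqref{G3}, on this disc and up to constant factors,
\begin{equation}\label{density}
Z_\epsilon(dx)\asymp(|x-z|\vee\epsilon)^{-\gamma\alpha}\,
\epsilon^{\frac{\gamma^2}2}e^{\gamma X_\epsilon(x)}\,dx .
\end{equation}
Let $n=\lfloor\ln\frac1\epsilon\rfloor$, with $\epsilon$ small enough that $n\geq m_0$, and define
\[
S_k=X_{e^{-k}}(z)+(\alpha-Q)k,\qquad
L_\epsilon=\sum_{k=1}^nk^{-2}\big(Y_\epsilon(z,e^{-k})+Y_\epsilon(z,e^{-k})^{-1}\big).
\]
Then $S$ is a Gaussian random walk with drift $\alpha-Q$ which does not depend on $\epsilon$. By
Proposition \ref{prop:disc}, $\sup_\epsilon\E[L_\epsilon]<\infty$, so the family $(L_\epsilon)$ is
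tight. From \eqref{defY} we get, for $1\leq k\leq n$, the two-sided bound
\begin{equation}\label{twosided}
\frac{e^{\gamma S_k}}{k^2L_\epsilon}\;\leq\;
e^{\gamma\alpha k}\int_{B(z,e^{-k})}\epsilon^{\frac{\gamma^2}2}e^{\gamma X_\epsilon(x)}\,dx
\;\leq\;k^2L_\epsilon\,e^{\gamma S_k}.
\end{equation}

Suppose that $\alpha\geq Q$. On $B(z,e^{-k})$ with $k\leq n$ we have
$|x-z|\vee\epsilon\leq e^{-k}$. So \eqref{density} and the lower bound in \eqref{twosided} give
\[
Z_\epsilon\geq\frac1{CL_\epsilon}\,\max_{m_0\leq k\leq n}k^{-2}e^{\gamma S_k}.
\]
The walk has nonnegative drift, so $\limsup_kS_k/\sqrt k=+\infty$ almost surely. The maximum
therefore tends to infinity as $\epsilon\to0$. Since $(L_\epsilon)$ is tight, the second item
follows.

Suppose that $\alpha<Q$, and let $m_0\leq m\leq n$. For $x\in B(z,e^{-m})$, the largest $k\leq n$
with $x\in B(z,e^{-k})$ satisfies $e^{-k-1}\leq|x-z|\vee\epsilon\leq e^{-k}$. So \eqref{density} and
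the upper bound in \eqref{twosided} give
\begin{equation}\label{small}
Z_\epsilon\big(B(z,e^{-m})\big)\leq CL_\epsilon\sum_{k\geq m}k^2e^{\gamma S_k},
\end{equation}
with $C$ independent of $m$. The series converges almost surely, because $S_k/k\to\alpha-Q<0$.

Finally, assume that every $\alpha_i<Q$, and let
$A_m=\{|x|\leq m\}\setminus\bigcup_iB(z_i,e^{-m})$. For large $m$ we have
$\E[Z_\epsilon(\{|x|>m\})]\leq C\lambda_{\hat g}(\{|x|>m\})$. Together with \eqref{small} at each
insertion, this shows that for every $\eta>0$
\[
q_m(\eta):=\limsup_{\epsilon\to0}\P\big(Z_\epsilon(A_m^c)>\eta\big)\longrightarrow0
\qquad\text{as }m\to\infty .
\]
By \eqref{G2} and \eqref{convM}, $Z_\epsilon(A)\to Z_0(A)$ in $L^1$ for every Borel subset $A$ of
some $A_l$. Take $A=A_l\setminus A_m$ and let $l\to\infty$. As $M_\gamma$ almost surely gives no mass
to the $z_i$, we find $\P(Z_0(A_m^c)>\eta)\leq q_m(\eta)$. Since $Z_0(A_m)$ is finite and
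$Z_\epsilon(A_m)\to Z_0(A_m)$, we deduce
\[
\P(Z_0=\infty)\leq q_m(\eta),\qquad
\limsup_{\epsilon\to0}\P\big(|Z_\epsilon-Z_0|>3\eta\big)\leq2q_m(\eta).
\]
Letting $m\to\infty$ shows that $Z_0<\infty$ and that $Z_\epsilon\to Z_0$ in probability. By the
first item and Fatou's lemma, $\E[Z_0^{-1}]<\infty$, so $Z_0>0$ almost surely.\qed

\section{Perspectives}

The condition $\gamma<2$ entered only through Theorem \ref{th:gmc}. At $\gamma=2$ the chaos needs a
further renormalization and has infinite mean, so the first moment bound in Proposition
\ref{prop:disc} would have to be replaced. Also, the factors $k^{\pm2}$ in \eqref{twosided} are too
crude to give the sharp rate at which the correlation function vanishes when some $\alpha_i=Q$. For
this finer question, see \cite{DKRV2}.

\end{document}
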